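\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{ntt}[thm]{}
\newtheorem{rem}[thm]{Remark}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ff}{\mathbb{F}_3}
\newcommand{\qz}{\mathbb{Q}_3/\mathbb{Z}_3}
\newcommand{\E}{\mathrm{E}}
\newcommand{\F}{\mathrm{F}_4}
\newcommand{\et}{\mathrm{et}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\cd}{cd}

\title{Zero-cycles on torsors of type $\E_6$\\ and Serre's Conjecture II}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Using Steenrod operations and the norm principle we show that, over a field of
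characteristic $0$ and cohomological dimension $\le 2$, every torsor under a
simply connected group of type $\E_6$ acquires a zero-cycle of degree $1$ after
generic splitting of the Tits algebra, whatever its index. For index $27$ we
also show that such a torsor admits no rational map to a complete variety of
dimension $\le 25$ whose zero-cycles all have degree divisible by $3$.
\end{abstract}

\section{Introduction}
Let $G$ be a semisimple simply connected group over a field $k$ of
characteristic $0$, let $E$ be a $G$-torsor, and $\bar E$ a smooth
compactification of $E$. Serre's Conjecture~II predicts that $E$ has a rational
point if $\cd k\le 2$. We study its weaker form, which asks for the surjectivity
of
$$\deg\colon\CH_0(\bar E)\to\zz.$$
This is the case $q=0$ of the higher Serre conjecture of Izquierdo and Lucchini
Arteche \cite{ILA}.

The conjecture was proved for classical groups, $\mathrm G_2$ and $\F$ by
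Bayer-Fluckiger and Parimala \cite{BP95}, and for quasi-split groups without
factors $\E_8$ by Gille \cite{Gi01} and Chernousov \cite{Ch03}. The weaker form
is known for all groups without factors $\E_6$ and $\E_7$ (see \cite{ILA}). In
these two types the difficulty is the Tits algebra. For $\E_6$ its index divides
$27$, and Gille's theorem \cite{Gi01} covers the indices $1$ and $3$. A group
whose Tits algebra has index $27$ stays anisotropic over every cubic extension,
so the usual reduction to subgroups by intersecting conjugate parabolics is not
available.

In the theory of algebras with involution one often proceeds in two steps: one
first splits the algebra generically, and then descends to the base field (see
\cite{Kar10}). We carry out the first step for $\E_6$ with no restriction on the
index. Namely, if $\cd k\le 2$, then the degree map of every torsor becomes
surjective over the function field of the Severi--Brauer variety of the Tits
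algebra (Corollary~\ref{serre}). This field has cohomological dimension at least
$26$, and for index $27$ the group is still anisotropic over it.

We do not achieve the second step, and so we do not prove the conjecture over
$k$ itself. What we prove over $k$ is that in index $27$ no complete variety of
dimension $\le 25$ can obstruct it (Corollary~\ref{separation}).

The main tool is a cycle of codimension $52$ on the torsor, obtained by Steenrod
operations from the vanishing of the Rost invariant. The use of such operations
to produce cycles goes back to Voevodsky and Rost, and our class $u$ below is the
analogue of the generator of the Chow ring of $\SL_1(D)$ in \cite{KM18}. For
groups of type $\F$ our cycle is a zero-cycle, and it gives a proof of a theorem
of Rost \cite{Ro02} on Albert algebras, which we need. The norm principle is
applied to similarities of Albert algebras, as in the paper of Gille and Semenov
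\cite{GS08}.

\section{Steenrod operations and strategy of the proof}

\begin{ntt}
All fields have characteristic $0$, and $\Ch=\CH/3$. A variety is
{\it $3$-isotropic} if it has a closed point of degree prime to $3$, and
{\it $3$-anisotropic} otherwise. The {\it $3$-special closure} of $k$ is the
fixed field of a Sylow $3$-subgroup of the absolute Galois group. A variety is
$3$-isotropic if and only if it has a point over this field.
\end{ntt}

\begin{ntt}[Albert forms]\label{albert}
An {\it Albert form} is a cubic map $N$ from a $27$-dimensional space $V$ to a
line which over $\bar k$ is the norm of the Albert algebra. Its isometry group is
simply connected of type $\E_6$. A vector $v$ with $N(v)\ne0$ is the unit of a
unique Albert algebra $J$ with norm $N/N(v)$, and the stabilizer of $v$ is the
group $\Aut(J)$ of type $\F$. The invariant $g_3(J)\in H^3(k,\mu_3^{\otimes2})$
does not depend on $v$, and we also denote it by $g_3(N)$. We use the following
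facts (see \cite{Ro91}, \cite{Th99}, \cite[\S\S39, 40]{KMRT} and
\cite[Lemme~7]{Gi00}).
\begin{enumerate}
\item We have $g_3(N)=0$ if and only if $N$ has a non-trivial zero. Hence for
$g_3(N)\ne0$ the projective hypersurface $N=0$ is $3$-anisotropic.
\item The $3$-component of the Rost invariant of the torsor of isometries
$N\to N'$ is $\pm(g_3(N')-g_3(N))$. The same holds for the torsor of isomorphisms
between two Albert algebras.
\item Over the $3$-special closure $J$ is a first Tits construction
$J((a,b),c)$ and $g_3(J)$ is a symbol. If it vanishes, then $J$ is split there.
\end{enumerate}
\end{ntt}

\begin{ntt}[Degree map]\label{degree}
Let $I$ be a closed subvariety of the variety of isometries $(V,N)\to(V',N')$ and
let $g_3(N')\ne0$. Take the closure of $I$ in
$\mathbb P(\mathrm{Hom}(V,V')\oplus k)$. A point at infinity is given by a linear
map $g\ne0$ with $N'\circ g=0$. Therefore the boundary is $3$-anisotropic, and
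the map
$$\deg\colon\Ch_0(I)\to\ff$$
is well defined, although $I$ is affine.
\end{ntt}

\begin{ntt}[Class $\Sigma$]\label{sigma}
Let $E$ be a torsor under an absolutely simple simply connected group. The
motivic cohomology group $H^{3,2}(E,\zz)=H^1(E,\mathcal K_2)$ fits into an exact
sequence
$$0\to H^{3,2}(E,\zz)\to H^{3,2}(E_{\bar k},\zz)=\zz\to H^3(k,\mathbb Q/\zz(2)),$$
where $1$ goes to the Rost invariant of $E$, up to sign. This invariant generates
the kernel of the restriction of $H^3$ to $k(E)$ (see \cite[Appendix~B]{EKLV} and
\cite[Part~II, Theorem~9.10]{GMS}).

We call $E$ {\it Rost-trivial} if its Rost invariant has order prime to $3$. Then
there is a class $x\in H^{3,2}(E,\zz)$ whose image in $\zz$ is prime to $3$.
Modulo $3$ it is unique up to sign. With the Bockstein $\beta$ and the reduced
powers $P^i$ of \cite{Vo03} put
$$u=\beta P^1x\in\Ch^4(E),\qquad w=P^3u\in\Ch^{10}(E),\qquad
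\Sigma_E=u^8w^2\in\Ch^{52}(E).$$
The class $\Sigma_E$ does not depend on $x$ and is compatible with field
extensions. The inclusion $\F\subset\E_6$ has Dynkin index $1$. So, if $T$ is an
$\F$-subtorsor of a Rost-trivial $\E_6$-torsor $E$, then $T$ is Rost-trivial and
$\Sigma_E|_T=\Sigma_T$. Since $\dim\F=52$, the latter class is a zero-cycle.
\end{ntt}

\begin{ntt}[Generic Albert forms]\label{generic}
Let $G$ be simply connected of inner type $\E_6$. Then $G\subset\GL_1(A)$, where
$A$ is a Tits algebra of degree $27$. Let $X$ be the corresponding Severi--Brauer
variety, so that $X_{\bar k}=\mathbb P(V)$, and put $K=k(X)$.

The bundles $V\otimes\mathcal O(1)$ and $\mathcal O(3)$, the cubic map between
them, and the tautological section of the first one are equivariant for the split
adjoint group. They descend to bundles $\mathcal V$, $\mathcal L$ on $X$, an
Albert form $N\colon\mathcal V\to\mathcal L$, and a nowhere vanishing section $s$
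of $\mathcal V$. The group $G$ is the stabilizer of $N$ in
$\Aut(\mathcal V)=\GL_1(A)$. Denote by $B=\GL_1(A)/G$ the orbit of $N$. By
Hilbert's Theorem~90 every $G$-torsor has the form
$$E=\{g\in\GL_1(A)\mid N'\circ g=N\},\qquad N'\in B(k).$$
Let $J$ and $J'$ be the Albert $K$-algebras with unit $s$ attached to $N_K$ and
$N'_K$, and put $\lambda=N(s)/N'(s)\in K^\times$. The fibers of the map
\begin{equation}\label{fibration}
E_K\to S=\{v\in J'\mid N_{J'}(v)=\lambda\},\qquad g\mapsto gs,
\end{equation}
are $\Aut(J)$-torsors.

If $A$ has index $27$, then $g_3(N_K)\ne0$. Otherwise a zero of $N_K$ would give
a rational map from $X$ to the hypersurface $N(s)=0$ in $X$, whereas every
rational map $X\dashrightarrow X$ is dominant \cite{Kar00}.
\end{ntt}

\begin{ntt}[\'Etale motivic cohomology]\label{etale}
Write $H^{i,n}_\et(Y)=H^i_\et(Y,\zz_{(3)}(n))$. For a smooth variety $Y$ there is
an exact sequence \cite{Ka96}
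\begin{equation}\label{kahn}
0\to\CH^2(Y)_{(3)}\to H^{4,2}_\et(Y)\to H^0(Y,\mathcal H^3(\qz(2)))\to0.
\end{equation}
For the Severi--Brauer variety $X$ and $i\le2n$, Kahn's spectral sequence
\cite{Ka99} filters $H^{i,n}_\et(X)$ by subquotients of the groups
$H^{i-2q,n-q}_\et(k)\,h^q$, where $h$ is the hyperplane class of $X_{\bar k}$.
The groups $H^{2,1}_\et(k)$ and $H^{3,2}_\et(k)$ vanish by Hilbert's Theorem~90
in weights $1$ and $2$. If $\cd_3k\le2$, then $H^{4,2}_\et(k)$ and
$H^{5,3}_\et(k)$ vanish too. In this case restriction to $\bar k$ gives
embeddings
\begin{equation}\label{embed}
H^{4,2}_\et(X)\subset\zz_{(3)}h^2,\qquad
H^{5,3}_\et(X)\subset(k^\times\otimes\zz_{(3)})h^2.
\end{equation}
\end{ntt}

We shall use the following three known statements.

\begin{lem}[{\cite{Gi97}, \cite{Me96}}]\label{np}
Let $f\colon G_1\to\mathbb G_m$ be a character of a connected reductive group and
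$L/k$ a finite extension. If $g\in G_1(L)$ is $R$-equivalent to $1$, then
$N_{L/k}(f(g))\in f(G_1(k))$.
\end{lem}

\begin{lem}[{\cite{MS10}}]\label{ms}
Let $r\in H^3(k,\mu_3^{\otimes3})$ be a symbol and $\lambda\in k^\times$. If
$(\lambda)\cup r=0$, then $\lambda$ is, modulo cubes, a product of norms from
finite extensions which split $r$.
\end{lem}

For a smooth projective variety $Z$ of dimension $26$ the additive Chern number
$s_{26}(Z)$ is divisible by $3$. One calls $Z$ a {\it $\nu_3$-variety} if it is
not divisible by $9$.

\begin{lem}[{Rost; see \cite{Me03}, \cite{SJ06}}]\label{df}
\begin{enumerate}
\item Let $Z$ be an irreducible $\nu_3$-variety and $Y$ an irreducible smooth
projective $3$-anisotropic variety of dimension $\le26$. If $Y$ is $3$-isotropic
over $k(Z)$, then $\dim Y=26$ and $Y$ is a $\nu_3$-variety.
\item Over a $3$-special field every non-trivial symbol in $K_4^M/3$ is split by
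the function field of a geometrically irreducible $\nu_3$-variety.
\end{enumerate}
\end{lem}

The next lemma is the key computation.

\begin{lem}\label{key}
Let $J$ be an Albert algebra with $g_3(J)\ne0$ and $H=\Aut(J)$. Then
$\deg\Sigma_H\ne0$.
\end{lem}
\begin{proof}
We may assume that $k$ is $3$-special. The split group $H_0$ of type $\F$
contains a non-toral subgroup $P=\mu_3^3\simeq\ff^3$, which is its own
centralizer. The centralizer of every $m\in P\setminus\{1\}$ is
$(\SL_3\times\SL_3)/\mu_3$, with center $\langle m\rangle$. The group
$\bar P=P/\langle m\rangle$ maps isomorphically onto the non-toral subgroup of
order $9$ in each $\mathrm{PGL}_3$ (see \cite{Gr91}). By \ref{albert}(3) the
group $H$ is the twist of $H_0$ by a $P$-torsor. We compute the degree by
localization for the action of $P$ by conjugation. Write
$\Ch^*(BP)=\ff[t_1,t_2,t_3]$.

\medskip
\noindent{\bf Equivariant classes.}
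The generator $x$ of $H^{3,2}(H_0,\zz)$ extends to a $P$-equivariant class which
vanishes at the identity. Indeed, it is the class of the canonical central
extension by $\mathcal K_2$, and this extension exists for every simply connected
group scheme over a smooth base \cite{BD01}. Thus $u$ and $w$ become equivariant,
and they have values $u(m),w(m)\in\Ch^*(BP)$ at the fixed points $m\in P$. We
show that
\begin{equation}\label{values}
u(m)=\pm\det(m,t,t^3),\qquad w(m)=\pm\det(m,t,t^9),
\end{equation}
where $t^j=(t_1^j,t_2^j,t_3^j)$.

All these data are defined over $\mathbb Q(\mu_3)$, the ring $\Ch^*(BP)$ embeds in
the topological cohomology of $BP$, and the motivic operations realize to the
topological ones \cite{Vo10}. So we may argue topologically. Let $m\ne1$, and let
$a,b$ be a basis of $H^1(B\bar P,\ff)$. Restrict $x$ to the long root subgroup
$\mathrm{SU}_3$ with center $\langle m\rangle$. The restriction generates
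$H^3(\mathrm{SU}_3,\zz)$ and vanishes at $1$. These two properties determine it,
so it comes from a $\bar P$-equivariant class. Hence $x(m)$ comes from the group
$H^3(B\bar P,\zz)$, which has order $3$ and is generated by $\beta(ab)$.

Let $p_\ell$ be the orthogonal projection onto a line $\ell\subset\mathbb C^3$.
For a suitable sign, the formula
$$(\ell,\tau)\mapsto\exp\bigl(\pm2\pi i\tau(\tfrac13-p_\ell)\bigr),
\qquad 0\le\tau\le1,$$
defines a $\bar P$-map from the unreduced suspension of $\mathbb{CP}^2$ to
$\mathrm{SU}_3$ which takes the two poles to $1$ and $m$. This is Bott's map, and
it is an isomorphism on $H^3$. If $x(m)$ were zero, then by the Mayer--Vietoris
sequence the generator of $H^2(\mathbb{CP}^2,\zz)$ would extend to a
$\bar P$-equivariant class. This is impossible, since $\bar P$ does not lift to
$\GL_3$. Therefore $x(m)=\pm\beta(ab)$.

Put $y=\beta a$ and $z=\beta b$. Then
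$$\beta P^1\beta(ab)=y^3z-yz^3,\qquad P^3(y^3z-yz^3)=y^9z-yz^9.$$
Since $a\wedge b=\pm m$, we get (\ref{values}).

\medskip
\noindent{\bf Localization.}
As $P$ is commutative, it acts on $H$, with the same $27$ rational fixed points.
Twisting identifies the $P$-equivariant Chow rings of $H_0$ and $H$ and acts
trivially on $\Ch^*(BP)$. So $\Sigma_H$ has an equivariant lift with values
$u(m)^8w(m)^2$. By \ref{degree} and equivariant resolution of singularities, $H$
has a smooth projective $P$-equivariant compactification with $3$-anisotropic
boundary. Extend the lift to it.

We apply the Bott residue formula modulo $3$ (cf.\ \cite{EG98}, \cite{Ha19}). It
holds for $P$ after inverting the non-zero linear forms in the $t_i$, because the
complement of the fixed locus is stratified by $P$-stable pieces which carry
invertible eigenfunctions of non-trivial weights. The fixed components in the
boundary are $3$-anisotropic and contribute $0$. All points $m\in P$ have the
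same tangent representation, with Euler class $e\ne0$. Thus
$$e\cdot\deg\Sigma_H=\sum_{m\in\ff^3}u(m)^8w(m)^2
=\sum_{m\in\ff^3}\bigl(l_1(m)\,l_2(m)\,l_3(m)\bigr)^2,$$
where $l_1=\det(m,t,t^3)$, $l_2=\det(m,t,t^9)$ and $l_3=\det(m,t^3,t^9)$. Here we
used that $l_1(m)^3=l_3(m)$ for $m\in\ff^3$.

The sum over $\ff^3$ of a form of degree $6$ is minus its coefficient at
$m_1^2m_2^2m_3^2$. In characteristic $3$ a linear substitution preserves the
ideal $(m_1^3,m_2^3,m_3^3)$, and it multiplies the class of this monomial by the
square of its determinant (cf.\ \cite{Gl10}). So our sum equals
$-\det(l_1,l_2,l_3)^2$. The coefficients of the $l_i$ are the $2\times2$ minors of
the matrix $(t,t^3,t^9)$, whence
$$e\cdot\deg\Sigma_H=-\det(t,t^3,t^9)^4\ne0.\qedhere$$
\end{proof}

The first assertion of the following lemma is due to Rost \cite{Ro02}.

\begin{lem}\label{f4}
Let $J$ be an Albert algebra and $T$ a Rost-trivial $\Aut(J)$-torsor. Then $T$ is
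$3$-isotropic. If $g_3(J)\ne0$, then $\deg\Sigma_T\ne0$.
\end{lem}
\begin{proof}
The torsor $T$ consists of the isomorphisms from $J$ to an algebra with the same
invariant $g_3$. If this invariant is zero, both algebras split over the
$3$-special closure. Otherwise it remains non-zero over $k(T)$ by \ref{sigma}. So
$\deg\Sigma_T$ can be computed over $k(T)$, where $T$ is trivial and
Lemma~\ref{key} applies.
\end{proof}

\begin{lem}\label{sphere}
Let $J$ be an Albert algebra and $\lambda\in k^\times$. The variety
$N_J(v)=\lambda$ is $3$-isotropic if and only if $(\lambda)\cup g_3(J)=0$.
\end{lem}
\begin{proof}
We may assume that $k$ is $3$-special. The class $(N_J)\cup g_3(J)$ is unramified
on the affine space $J$, because $g_3(J)$ dies on the hypersurface $N_J=0$. So it
is constant, and it vanishes at the unit. This proves the necessity.

Let $L/k$ be a finite extension which splits $g_3(J)$. Then $J_L$ is split, and
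its group of similarities has a cocharacter whose composition with the multiplier
is the identity of $\mathbb G_m$. By Lemma~\ref{np} all norms from $L$ are
multipliers over $k$. Cubes are multipliers as well. If
$(\lambda)\cup g_3(J)=0$, then by Lemma~\ref{ms} $\lambda$ is the multiplier of a
similarity $g$, and $N_J(g(1))=\lambda$.
\end{proof}

\begin{thm}\label{main}
In the notation of \ref{generic} assume that $\cd_3k\le2$. Then every $G$-torsor
$E$ is $3$-isotropic over $K=k(X)$.
\end{thm}
\begin{proof}
We shall prove that
$$g_3(J)=g_3(J')\quad\text{and}\quad(\lambda)\cup g_3(J')=0.$$
This is enough. By Lemma~\ref{sphere} the base $S$ of (\ref{fibration}) then has a
point of degree prime to $3$. The fiber over it is Rost-trivial by
\ref{albert}(2), and hence $3$-isotropic by Lemma~\ref{f4}.

Let $\mathcal N$ be the universal Albert form on $X\times B$ and $\mathcal W$ the
divisor $\mathcal N(s)=0$. The singular locus of a fiber of $\mathcal W\to B$ is a
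twisted Cayley plane, of codimension $10$ in $X$. Removing these loci we get a
variety $\mathcal W^\circ$ which is smooth over $B$.

The invariant $g_3$ of the generic fiber of $\mathcal N$ is unramified on
$X\times B$, and its value at any point is the invariant of the form at this point
\cite[Part~I, \S\S11, 12]{GMS}. By (\ref{kahn}) it lifts to a class
$\rho\in H^{4,2}_\et(X\times B)$. On $\mathcal W^\circ$ the section $s$ is a
non-trivial zero of $\mathcal N$. Therefore, again by (\ref{kahn}), the
restriction of $\rho$ to $\mathcal W^\circ$ is a cycle class
$z\in\CH^2(\mathcal W^\circ)_{(3)}$. Let $\zeta\in\CH^3(X\times B)_{(3)}$ be its
push-forward; the removed locus is too small to matter. Let
$f,f'\colon X\to X\times B$ be the inclusions of the fibers over $N$ and $N'$.

\begin{claim}
$f^*\rho=f'^*\rho$ and $f^*\zeta=f'^*\zeta$.
\end{claim}
Since $B$ is geometrically connected, the projective bundle formula shows that
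over $\bar k$ the maps $f^*$ and $f'^*$ agree on $H^{4,2}_\et$ and on $K_0$. The
first equality now follows from (\ref{embed}). By Quillen's computation $K_0(X)$
embeds in $K_0(X_{\bar k})$, so $f^*$ and $f'^*$ agree on $K_0(X\times B)$, and
hence on all Chern classes. For a subvariety $Y$ of codimension $3$ we have
$c_3(\mathcal O_Y)=2[Y]$. So Chern classes generate $\CH^3(X\times B)_{(3)}$, and
the second equality follows.

\medskip
Denote $f^*\rho=f'^*\rho$ by $\rho_X$. Passing to the generic point we get
$g_3(J)=g_3(J')$.

Let $W$ and $W'$ be the fibers of $\mathcal W$ over $N$ and $N'$, so that the
divisor of $\lambda$ is $W-W'$. Let $X^\circ$ be the complement in $X$ of their
singular loci. By purity $X^\circ$ and $X$ have the same groups $\CH^3$ and
$H^{5,3}_\et$. Put $D=(W\cup W')\cap X^\circ$ and $U=X^\circ\setminus D$. The
boundary of the class $\lambda\cup\rho_X\in H^{5,3}_\et(U)$ in the cohomology of
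$X^\circ$ with supports in $D$ is $([W]-[W'])\cup\rho_X$. By the projection
formula this is the class of the cycle
$$z|_W-z|_{W'}\in\CH_{23}(D)_{(3)}.$$
The image of this cycle in $\CH^3(X^\circ)_{(3)}$ is $f^*\zeta-f'^*\zeta=0$. By
the localization sequence in motivic cohomology, the cycle is the boundary of some
$\eta\in H^{5,3}(U,\zz_{(3)})$. Consequently $\lambda\cup\rho_X-\eta$ extends to a
class $\Theta\in H^{5,3}_\et(X)$. The motivic group $H^{5,3}$ of a field is zero,
so the image of $\Theta$ in $H^{5,3}_\et(K)=H^4(K,\qz(3))$ is
$\pm(\lambda)\cup g_3(J')$.

Finally, the reduced norm of $A$ is surjective, since $\cd_3k\le2$
\cite[Theorem~24.8]{Su85}. So $k^\times$ is generated by norms from finite
splitting fields $L$ of $A$. For $a\in L^\times$ the corestriction of
$a\cup h^2\in H^{5,3}_\et(X_L)$ is identified with $N_{L/k}(a)h^2$ in
(\ref{embed}). Such classes therefore generate $H^{5,3}_\et(X)$. They are
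supported in codimension $2$, so $\Theta$ vanishes over $K$. By the norm residue
theorem $H^4(K,\mu_3^{\otimes3})$ embeds in $H^4(K,\qz(3))$, and we obtain
$(\lambda)\cup g_3(J')=0$.
\end{proof}

\section{Applications}

For a group of outer type $\E_6$ the Tits algebra is defined over a quadratic
extension of $k$. In this case we denote by $X$ the Weil restriction to $k$ of its
Severi--Brauer variety.

\begin{cor}\label{serre}
Let $\cd k\le2$ and let $G$ be a simply connected group of type $\E_6$ over $k$,
inner or outer, with arbitrary Tits algebra. Then every $G$-torsor has a
zero-cycle of degree $1$ over $k(X)$.
\end{cor}
\begin{proof}
We have to find a point of degree prime to $p$ for every prime $p$. Let $p\ne3$.
Over the fixed field of a Sylow $p$-subgroup the Tits algebra is split, and the
torsor is trivial there by \cite{Gi01}. Let $p=3$. After an extension of degree
$\le2$ the group is of inner type, and $k(X)$ contains the function field of the
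Severi--Brauer variety. Now apply Theorem~\ref{main}.
\end{proof}

The cycle $\Sigma_E$ itself is defined over $k$, and it gives information without
splitting the Tits algebra. The next statement needs no assumption on the
cohomological dimension.

\begin{cor}\label{nu}
In the notation of \ref{generic} assume that $g_3(N_K)\ne0$, for example, that $A$
has index $27$. Then every Rost-trivial $G$-torsor $E$ has a smooth
compactification $\bar E$ which receives a morphism from a $\nu_3$-variety.
\end{cor}
\begin{proof}
Let $\bar E$ be a smooth projective compactification which is equivariant for the
center $\mu_3$ of $G$. Let $t$ be the reduced norm on $\GL_1(A)$ and $k'$ the
function field of this group. Twisting by the $\mu_3$-torsor $\sqrt[3]{t}$ we get
a smooth projective family over $\GL_1(A)$. Its fiber at $1$ is $\bar E$, and its
generic fiber $\bar E_t$ compactifies the torsor
$$E_t=\{g\mid N'\circ g=tN\}.$$
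The twist changes the Rost invariant by a multiple of $(t)\cup[A]$ \cite{GQ07},
which is zero because $t$ is a reduced norm. So $E_t$ is Rost-trivial. Represent
$\Sigma_{E_t}$ by a combination of $26$-dimensional subvarieties defined over
$k'$.

Let $K'$ be the $3$-special closure of $k'(X)$. The field $k'(X)$ is purely
transcendental over $K(t)$, and $g_3(J')=g_3(J)\ne0$. Hence the symbol
$\theta=(t\lambda)\cup g_3(J')$ is non-zero over $K'$. By (\ref{fibration}),
Lemma~\ref{sphere} and \ref{degree}, the projective closure of $E_t$ is
$3$-anisotropic over $K'$.

Choose a geometrically irreducible $\nu_3$-variety $Y$ over $K'$ which splits
$\theta$, and let $M$ be the $3$-special closure of $K'(Y)$. The hypersurface
$N_{J'}=0$ has dimension $25$. By Lemma~\ref{df}(1), applied to resolutions of
its subvarieties, it has no $M$-point. So $g_3(J)\ne0$ over $M$. By
Lemma~\ref{sphere} the torsor $E_t$ contains over $M$ an $\Aut(J)$-torsor $T$, and
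$\deg(\Sigma_{E_t}|_T)\ne0$ by Lemma~\ref{f4}. Consequently one of the chosen
subvarieties, say $Z$, has an $M$-point.

Let $\tilde Z$ be a smooth projective model of $Z$ with a morphism to $\bar E_t$.
By Lemma~\ref{df}(1) our $M$-point is a generic point of $Z_{K'}$, and the
corresponding component of $\tilde Z_{K'}$ is a $\nu_3$-variety. So the geometric
components of $\tilde Z$ are $\nu_3$-varieties. Their number is prime to $3$,
because the field of constants of $\tilde Z$ embeds in $M$, and $M$ is obtained
from $k'$ by regular extensions and extensions of degree prime to $3$. Thus
$\tilde Z$ is a $\nu_3$-variety.

It remains to specialize. The class of $\tilde Z\to\bar E_t$ in algebraic
cobordism \cite{LM07} extends to the total space of our family. Its restriction to
the fiber $\bar E$ has the same number $s_{26}$. This restriction is an integral
combination of smooth projective varieties mapping to $\bar E$, and one of them
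must be a $\nu_3$-variety.
\end{proof}

\begin{cor}\label{separation}
Let $E$ be as in Corollary~\ref{nu}; for instance, let $\cd_3k\le2$, let $A$ have
index $27$, and let $E$ be arbitrary. If a complete variety $Y$ of dimension
$\le25$ has a zero-cycle of degree prime to $3$ over $k(E)$, then it has one over
$k$.
\end{cor}
\begin{proof}
Let $Z\to\bar E$ be a morphism from an irreducible $\nu_3$-variety. Since $\bar E$
is smooth and $Y$ is complete, zero-cycles on $Y_{k(E)}$ specialize to zero-cycles
of the same degree on $Y_{k(Z)}$. So $Y_{k(Z)}$ has a closed point of degree prime
to $3$. Let $Y_1$ be a resolution of the closure of its image in $Y$. Then $Y_1$
is $3$-isotropic over $k(Z)$ and $\dim Y_1<26$. By Lemma~\ref{df}(1) it is
$3$-isotropic over $k$, and so is $Y$.
\end{proof}

\begin{rem}
Over arbitrary fields the bound $25$ is sharp. Let $J$ be an Albert division
algebra. The torsor of similarities of $J$ with multiplier $t$ over $k(t)$ is
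Rost-trivial. It maps to the projective hypersurface $N_J(v)=tv_0^3$ of dimension
$26$, which is $3$-anisotropic by Lemma~\ref{sphere}.
\end{rem}

\begin{rem}
The conclusions of Theorem~\ref{main} and Corollary~\ref{nu} do not formally imply
that $E$ is $3$-isotropic over $k$. A norm variety of a non-trivial symbol
$\{a,b,c,d\}$ is a $3$-anisotropic $\nu_3$-variety, and it becomes $3$-isotropic
once the algebra $(a,b)$ is split. There are no such symbols when $\cd_3k\le2$,
but we do not know how to use this fact to descend from $k(X)$ to $k$.
\end{rem}

\end{document}
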